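\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\fV}{\mathfrak V}\newcommand{\fX}{\mathfrak X}
\newcommand{\Coin}{C^\infty_0}\newcommand{\WFA}{{\rm WF}_A}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\p}[1]{\mathbf{#1}}
\newcommand{\ts}{\mathsf t}

\begin{document}
\begin{center}
{\Large\bf Microlocal Spectrum Condition and\\[4pt]
Return to Equilibrium outside a Black Hole}
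\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
{\small {\bf Abstract.}
We consider bosonic or fermionic quantum fields, subject to no field equation, on a real analytic spacetime containing a stationary black hole. We show that, in any stationary state fulfilling the analytic microlocal spectrum condition across the future horizon, the expected commutator of any two local observables tends to zero at large separation in Killing time. Its spectrum is absolutely continuous, and it decays in the mean faster than any power of $1/\log t$. For band-limited measurements of the field a power law holds. If the state is strictly passive outside the black hole, then the generator of the dynamics has purely absolutely continuous spectrum apart from the eigenvalue zero, and local excitations return to equilibrium. The proof combines a quantitative Reeh-Schlieder theorem with an abstract estimate for $*$-dynamical systems. For nets of von Neumann algebras we show that a primary stationary state with the Reeh-Schlieder property attracts all of its normal states.}

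\section{Introduction}

The physical states of a quantum field on a curved spacetime are expected to be dynamically stable, and this expectation has been made precise in two ways. One is passivity \cite{PW}, the validity of the second law of thermodynamics. The other is the microlocal spectrum condition ($\mu$SC) \cite{Rad,BFK}, which restricts the wavefront sets of the $n$-point functions. Sahlmann and Verch \cite{SV} proved that, for fields obeying a linear wave equation on a stationary spacetime, mixtures of ground- and KMS-states fulfill the $\mu$SC.

Neither condition speaks directly of stability in the ordinary sense, namely that a disturbance of the state dies out. That property is called return to equilibrium. It is usually derived from the decay of commutators at large timelike separation \cite{Rob}, and a strong form of this decay is also the input of the derivation of the KMS-condition from stability in \cite{HKT}. For interacting fields the decay has generally had to be postulated, since locality says nothing about timelike separations. In the presence of a black hole it is of particular interest. It underlies the belief that the late-time state forgets its history, and it is the premise of Maldacena's form of the information paradox \cite{Mal}; see also \cite{Ges}.

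In this work we prove that decay for arbitrary interacting fields on a stationary black hole spacetime. The only dynamical input is the analytic version of the $\mu$SC, which was introduced in \cite{SVW} as a substitute for the spectrum condition and studied further in \cite{SW}.

The earlier results known to us need a linear equation, a small parameter or a large symmetry group. Return to equilibrium was proved for small systems weakly coupled to a free field in \cite{JP,BFS}. For linear fields on black hole spacetimes, the construction and the late-time analysis of the Unruh state rest on scattering theory and on decay estimates for the classical equation \cite{DK,FH,DMP,HK,Uni}. For interacting fields there are results in formal perturbation theory, on Minkowski spacetime \cite{DFP} and on de~Sitter spacetime \cite{Hol,MM}. Model-independent mixing theorems are available on de~Sitter spacetime \cite{BB}, but they use the whole isometry group. For classical linear waves, Burq \cite{Bur} and Moschidis \cite{Mos} established logarithmic decay without any hypothesis on trapping. Our rate is a counterpart of theirs in which the wave equation has been removed.

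The mechanism is as follows. Inside the black hole the Killing flow is spacelike. An observable localized there therefore commutes with any given observable, once the latter has been moved far enough into the future. By the Reeh-Schlieder property, each vector $A\Omega$ can be approximated by vectors $C\Omega$ with $C$ localized inside the black hole. This does not yet control a commutator, because $C^*\Omega$ need not be close to $A^*\Omega$, and its norm will in general diverge. We show that the discrepancy disappears upon averaging over any sufficiently large set of times, and we estimate how large the set has to be.

We now describe the contents. Chapter 2 treats abstract $*$-dynamical systems possessing what we call an absorbing subalgebra. Its central estimate is Lemma \ref{key}. Two further ingredients of that chapter are classical: the F.\ and M.\ Riesz theorem, used as in prediction theory, and the relation between spacelike asymptotic abelianness and primary states \cite{BR}.

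In Chapter 3 we prove a quantitative unique continuation theorem for Hilbert space valued distributions whose analytic wavefront set is one-sided. The passage from such an estimate to the cost of an approximation is modelled on control theory \cite{Leb,LL}. Sec.\ 3.3 contains the required spacetime geometry. Chapter 4 introduces the quantum fields and gives a quantitative form of the Reeh-Schlieder theorem of \cite{SVW}.

Chapter 5 contains the main result. Let $\omega$ be a state such that
\begin{itemize}
\item[(i)] $\omega$ is invariant under the Killing flow $\alpha_t$,
\item[(ii)] $\omega$ is local or twisted local, and
\item[(iii)] $\omega$ fulfills the analytic $\mu$SC on a connected spacetime which includes part of the black hole interior.
\end{itemize}
Then, for all local observables $A,B$ and all $N$, one has $\omega([A,\alpha_t(B)])\to0$ as $|t|\to\infty$, and
\begin{equation}
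\frac1T\int_0^T\big|\omega([A,\alpha_t(B)])\big|\,dt=O\big((\log T)^{-N}\big).
\end{equation}
No past horizon is needed, the black hole may rotate, and nothing is assumed about trapping or about spatial infinity. If $\omega$ is moreover strictly passive in the exterior, the correlations themselves relax.

Like other theorems of general quantum field theory, ours takes the existence of the state as a hypothesis. Condition (iii) holds for Wightman fields on Minkowski spacetime. It is also the condition which the method of Wick rotation yields for linear fields \cite{GW}, the method by which the Hartle-Hawking-Israel state is constructed in \cite{San,Ger}. We do not construct interacting models on black hole spacetimes.

\section{Absorbing Subalgebras and Decay of Commutators}

Let $(\cA,\{\alpha_t\}_{t\in\bR})$ be a topological $*$-dynamical system as in \cite{SV}, with generating derivation $\delta$. We suppose that $\cA$ carries an $\alpha_t$-invariant $\mathbb Z_2$-grading, which may be trivial. Let $\omega$ be an invariant state vanishing on the odd elements. We denote its GNS Hilbert space by $\cH$ and its GNS vector by $\Omega$, and we suppress the symbol for the representation. Scalar products are antilinear in the first entry. The dynamics is implemented by
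$$U_tA\Omega=\alpha_t(A)\Omega,\qquad U_t={\rm e}^{itK},$$
and $P(\,\cdot\,)$ denotes the spectral measure of $K$.

Let $A,B$ be both even or both odd, and put $\epsilon=1$ or $\epsilon=-1$ accordingly. Their {\it response function} is
\begin{equation}
r_{A,B}(t):=\omega(A^*\alpha_t(B))-\epsilon\,\omega(\alpha_t(B)A^*).
\end{equation}
For elements of different parity both terms vanish.

It is convenient to extend this definition. For pairs of vectors $\p x=(x,x')$, $\p y=(y,y')$ and a bounded Borel function $\varphi$ on $\bR$, set $|\p x|:=\|x\|+\|x'\|$ and
\begin{equation}
R_\varphi(\p x,\p y):=\la x,\varphi(K)y\ra-\epsilon\,\la y',\varphi(-K)x'\ra=\int\varphi\,d\nu_{\p x,\p y}\,.
\end{equation}
This defines a finite complex measure $\nu_{\p x,\p y}$, and we write $r_{\p x,\p y}(t)=\int{\rm e}^{itE}d\nu_{\p x,\p y}(E)$. Then
\begin{equation}\label{sym}
|r_{\p x,\p y}(t)|\le|\p x|\,|\p y|,\qquad \overline{r_{\p x,\p y}(t)}=r_{\p y,\p x}(-t).
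\end{equation}
To $A\in\cA$ we assign the pair $\p A:=(A\Omega,A^*\Omega)$. Thus $r_{A,B}=r_{\p A,\p B}$, and we write $\nu_{A,B}$ for the corresponding measure.

The following Lemma compares $\p a$ with two other pairs, each of which approximates only one of its entries.

\begin{Lemma}\label{key}
Let $\p a,\p b,\p c,\p d$ be pairs with
$$|\p a|,|\p b|\le1,\qquad \|a-c\|\le\eta,\qquad\|a'-d'\|\le\eta,$$
where $\eta\le1$, and put $\p e:=\p c-\p d$. Let $\varphi,\psi$ be Borel functions, bounded by $1$, with $|\varphi|^2=\psi+\overline\psi$. Suppose that the six numbers
$$R_{|\psi|^2}(\p c,\p c),\ \ R_{|\psi|^2}(\p d,\p d),\ \ R_{|\varphi|^2}(\p e,\p e),\ \ R_\psi(\p e,\p d),\ \ R_\psi(\p e,\p a),\ \ R_\varphi(\p c,\p b)$$
have modulus at most $\theta$. Then $|R_\varphi(\p a,\p b)|\le8(\eta+\theta)^{1/2}$.
\end{Lemma}

\begin{proof}
{\it 1.)} We may assume $\theta\le1$, because $|R_\varphi(\p a,\p b)|\le1$. For every pair $\p x$,
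\begin{equation}\label{diag}
R_{|\psi|^2}(\p x,\p x)=\|\psi(K)x\|^2-\epsilon\,\|\psi(-K)x'\|^2 .
\end{equation}
Since $\|c\|,\|d'\|\le2$, the first two hypotheses give $\|\psi(-K)c'\|^2\le5$ and $\|\psi(K)d\|^2\le5$. Hence
\begin{equation}\label{five}
\|\overline\psi(K)e\|=\|\psi(K)e\|\le5,\qquad\|\psi(-K)e'\|\le5 .
\end{equation}
{\it 2.)} Using $a-d=e+(a-c)$, we find
$$R_\psi(\p e,\p a)-R_\psi(\p e,\p d)=\la e,\psi(K)e\ra+\la\overline\psi(K)e,a-c\ra-\epsilon\la a'-d',\psi(-K)e'\ra .$$
By \eqref{five} it follows that $|\la e,\psi(K)e\ra|\le2\theta+10\eta$. Therefore
$$\|\varphi(K)e\|^2=2\,{\rm Re}\,\la e,\psi(K)e\ra\le4\theta+20\eta .$$
The third hypothesis, together with \eqref{diag} for $\varphi$, now yields
$$\|\varphi(-K)e'\|^2\le5\theta+20\eta .$$
{\it 3.)} Since $a'-c'=(a'-d')-e'$, we have
$$R_\varphi(\p a,\p b)=R_\varphi(\p c,\p b)+\la a-c,\varphi(K)b\ra-\epsilon\la b',\varphi(-K)(a'-d')\ra+\epsilon\la b',\varphi(-K)e'\ra .$$
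The modulus of this is at most $\theta+2\eta+(5\theta+20\eta)^{1/2}\le8(\eta+\theta)^{1/2}$.
\end{proof}

Time averages will be described by the classes of kernels
$$\cK_s:=\{h\in L^1(\bR):\|h\|_1\le1,\ \|h\|_\infty\le s\},\qquad s>0 .$$
We put $\hat h(E):=\int h(t){\rm e}^{itE}dt$ and $h^*(t):=\overline{h(-t)}$. Then $R_{\hat h}(\p x,\p y)=\int h\,r_{\p x,\p y}\,dt$. If $h\in\cK_s$, then $h^**h\in\cK_s$, and its transform is $|\hat h|^2$.

\begin{Lemma}\label{filter}
Let $\p a,\p b,\p c,\p d$ and $\eta$ be as in Lemma \ref{key}. Suppose that
$$\int_{-\infty}^\infty|r_{\p x,\p y}|\,dt\le L,\qquad\int_0^\infty|r_{\p x,\p z}|\,dt\le L$$
for $\p x,\p y\in\{\p c,\p d\}$ and $\p z\in\{\p a,\p b\}$. Then, for all $h\in\cK_s$ supported in $[0,\infty)$,
$$\Big|\int h\,r_{\p a,\p b}\,dt\Big|\le8(\eta+4Ls)^{1/2}.$$
\end{Lemma}

\begin{proof}
Let $g$ be the product of $h^**h$ with the characteristic function of $[0,\infty)$. Then $g\in\cK_s$ and $h^**h=g+g^*$. So $\varphi=\hat h$ and $\psi=\hat g$ satisfy $|\varphi|^2=\psi+\overline\psi$. Each of the six numbers in Lemma \ref{key} is the integral of a response function against a kernel in $\cK_s$. For the last two, the kernel is supported in $[0,\infty)$. Hence we may take $\theta=4Ls$.
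\end{proof}

\begin{Dfn}
A graded $*$-subalgebra $\cC\subset\cA$ is called {\it absorbing} if $\cC\Omega$ is dense in $\cH$ and the following holds. For each $B\in\cA$ there is $T_B\ge0$ such that, in the GNS representation, $\alpha_t(B)$ commutes with $\cC$ in the graded sense for all $t\ge T_B$; and $T_\cC:=\sup_{B\in\cC}T_B<\infty$.
\end{Dfn}

For homogeneous $A$ and $\eta>0$ we define the {\it cost} of approximating $A\Omega$ by
\begin{equation}
m_A(\eta):=1+\inf\{\,|\p C|:\ C\in\cC\ \text{has the parity of }A,\ \ \|(A-C)\Omega\|\le\eta\,\}.
\end{equation}
It is finite, since even and odd vectors are orthogonal.

We shall use the F.\ and M.\ Riesz theorem in the following form \cite{Koo}: a finite complex measure on $\bR$ whose Fourier transform vanishes on a half-line is absolutely continuous, and it is either zero or has a density which is non-zero almost everywhere.

\begin{Prop}\label{abstract}
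Suppose that $\cA$ has an absorbing subalgebra $\cC$, and let $A,B$ have equal parity.
\begin{itemize}
\item[{\rm(1)}] Let $|\p A|,|\p B|\le1$. Put $T=\max(T_A,T_B,T_\cC)$, and let $m$ be the maximum of $m_A,m_{A^*},m_B,m_{B^*}$. Then, for all $h\in\cK_s$ and $0<\eta\le1$,
\begin{equation}\label{main}
\Big|\int h\,r_{A,B}\,dt\Big|\le16\,\big(\eta+8\,T\,m(\eta)^2s\big)^{1/2}.
\end{equation}
\item[{\rm(2)}] The measure $\nu_{A,B}$ is absolutely continuous.
\item[{\rm(3)}] Either all response functions vanish, or $P(N\cup-N)\ne0$ for every Borel set $N$ of positive Lebesgue measure.
\end{itemize}
\end{Prop}

\begin{proof}
{\it 1.)} Choose $C,D\in\cC$ of the parity of $A$ such that
$$\|(A-C)\Omega\|\le\eta,\qquad\|(A^*-D^*)\Omega\|\le\eta,\qquad|\p C|,|\p D|\le m(\eta).$$
For $X,Y\in\cC$, the function $r_{X,Y}$ vanishes for $t\ge T$, and by \eqref{sym} also for $t\le-T$. The functions $r_{X,A}$ and $r_{X,B}$ vanish for $t\ge T$. So Lemma \ref{filter} applies to $\p A,\p B,\p C,\p D$ with $L=2Tm(\eta)^2$. This bounds the contribution of $t\ge0$ to \eqref{main}. By \eqref{sym}, the contribution of $t\le0$ is bounded in the same way after interchanging $A$ and $B$.
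\\[6pt]
{\it 2.)} By the Riesz theorem, $\nu_{X,Y}$ is absolutely continuous whenever $X\in\cC$ and $Y\in\cA$. Let $N$ be a Lebesgue null set and $1_N$ its characteristic function. Normalize $A,B$ and choose $C,D$ as before. Lemma \ref{key} applies with $\varphi=1_N$, $\psi=\frac12 1_N$ and $\theta=0$. It gives $|\nu_{A,B}(N)|\le8\eta^{1/2}$ for all $\eta$, so $\nu_{A,B}(N)=0$.
\\[6pt]
{\it 3.)} Suppose that $N$ has positive measure and $P(N\cup-N)=0$. Then each $\nu_{X,Y}$ vanishes on all Borel subsets of $N$. For $X\in\cC$, the Riesz theorem forces $\nu_{X,Y}=0$. Lemma \ref{key} with $\varphi=1$, $\psi=\frac12$ and $\theta=0$ shows that $r_{A,B}(0)=0$ for all $A,B$. Replacing $B$ by $\alpha_t(B)$ finishes the proof.
\end{proof}Passivity converts these statements on commutators into statements on correlations. Following \cite{SV}, we call a state {\it strictly passive} if it is a finite convex combination of ground states and of KMS-states at inverse temperatures $\beta>0$.

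\begin{Prop}\label{passive}
Suppose that $\cA$ has an absorbing subalgebra. Let $\cE\subset\cA$ be an invariant, unital, graded $*$-subalgebra such that $\cE\Omega$ is dense and $\omega$ is strictly passive on $\cE$. Then $K$ has purely absolutely continuous spectrum on $(\ker K)^\perp$.

If $\delta$ maps $\cE$ into itself, then for each homogeneous $B\in\cE$ there are $A_1,B_1\in\cE$ of the same parity such that
\begin{equation}\label{fd}
\|\hat h(K)KB\Omega\|^2\le\int(h^**h)\,r_{A_1,B_1}\,dt,\qquad h\in L^1(\bR).
\end{equation}
\end{Prop}

\begin{proof}
Put $\mu_B:=\la B\Omega,P(\,\cdot\,)B\Omega\ra$. If $B$ is odd, then $\mu_B\le\nu_{B,B}$ by definition. If $B\in\cE$ is even, we show in the Appendix that, for some $c>0$,
\begin{equation}\label{coercive}
E\,d\nu_{B,B}(E)\ \ge\ c\,\frac{E^2}{1+|E|}\,d\mu_B(E).
\end{equation}
In both cases Prop.\ \ref{abstract}(2) shows that $\mu_B$ is absolutely continuous on $\bR\setminus\{0\}$. The first claim follows because $\cE\Omega$ is dense.

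For \eqref{fd}, note that $r_{A,\delta B}=\frac d{dt}r_{A,B}$. If $B$ is odd, take $A_1=B_1=\delta B$. If $B$ is even, take $A_1=B$ and $B_1=-2ic^{-1}\delta(B-\delta^2B)$. Then, by \eqref{coercive},
$$d\nu_{A_1,B_1}=2c^{-1}E(1+E^2)\,d\nu_{B,B}\ge E^2d\mu_B .$$
Integrating against $|\hat h|^2$ gives \eqref{fd}.
\end{proof}

For bounded operators, passivity can be replaced by the assumption that the state is primary.

\begin{Prop}\label{factor}
Let $\cA$ be a trivially graded, unital $*$-algebra of bounded operators on $\cH$, invariant under a strongly continuous unitary group $U_t={\rm e}^{itK}$ which fixes $\Omega$. Suppose that $\cA$ has an absorbing subalgebra $\cC$ and that $\cA''$ is a factor. Then $K$ has purely absolutely continuous spectrum on $\Omega^\perp$, and for each $B\in\cA$
$$\alpha_t(B)\to\omega(B)1\quad\text{weakly as }t\to+\infty .$$
\end{Prop}

\begin{proof}
{\it 1.)} Let $N=-N$ be a Lebesgue null set, let $C=C^*\in\cC$, and put $\xi=P(N)C\Omega$. We claim that, for every $T$, the vector $\xi$ lies in the closed real span of $\{\alpha_{-t}(C)\Omega:t\ge T\}$.

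Suppose that ${\rm Re}\,\la\Psi,\cdot\,\ra$ vanishes on that span, and let $\sigma=\la\Psi,P(\,\cdot\,)C\Omega\ra$. The measure $S\mapsto\sigma(S)+\overline{\sigma(-S)}$ has a Fourier transform vanishing on a half-line. It is therefore absolutely continuous. Evaluation on $N$ gives ${\rm Re}\,\la\Psi,\xi\ra=0$, which proves the claim.
\\[6pt]
{\it 2.)} Let $G$ belong to the $*$-algebra generated by $\cA$ and $\cA'$. Then $G$ commutes with $\alpha_{-t}(C)$ for large $t$. By step {\it 1.)}, $\xi=\lim C_k\Omega$ with selfadjoint operators $C_k$ commuting with $G$. Hence
$$\la\Omega,G\xi\ra=\la\xi,G\Omega\ra .$$
Since $\cA''$ is a factor, these $G$ are weakly dense among all bounded operators. Thus $\xi\in\bR\Omega$. As $\cC\Omega$ is dense, $P(N)\cH\subset\bC\Omega$, which is the spectral assertion.
\\[6pt]
{\it 3.)} By the Riemann-Lebesgue lemma, $U_t$ converges weakly to the projection onto $\Omega$. For $C,D\in\cC$ and $t\ge T_B$ we get
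$$\la D\Omega,\alpha_t(B)C\Omega\ra=\la C^*D\Omega,U_tB\Omega\ra\to\omega(B)\la D\Omega,C\Omega\ra .$$
The operators $\alpha_t(B)$ are uniformly bounded, so this implies weak convergence.
\end{proof}

\section{Analytic Wavefront Sets and Propagation of Smallness}

\subsection{Boundary Values}

Let $X$ be a connected real analytic manifold, $\fX$ an analytic vector bundle over $X$, and $u:\Coin(\fX)\to\cH$ a continuous linear map. For $\Psi\in\cH$ put $v_\Psi:=\la\Psi,u(\,\cdot\,)\ra$. The analytic wavefront set $\WFA(v_\Psi)$ is the union of those of the components in analytic trivializations; see \cite[Sec.\ 8.4]{Hor}. In Secs.\ 3.1 and 3.2 we assume:
\begin{itemize}
\item[(Y)] There are a closed conic set $\Sigma\subset{\rm T}^*X\setminus\{0\}$ containing all $\WFA(v_\Psi)$, and a continuous, nowhere vanishing vector field $Y$ with $\xi(Y)>0$ for all $\xi\in\Sigma$.
\end{itemize}

Choose an analytic chart and an analytic trivialization. By a {\it wedge} we mean a set
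$$\cW=\{x+iy:\ x\in X_1,\ y\in\Lambda,\ |y|<\gamma\}.$$
Here $X_1$ is an open coordinate ball, called the {\it edge}, and $\Lambda$ is an open convex cone of opening angle less than $\pi/2$ which contains $Y(x)$ for all $x\in X_1$. We recall two results from \cite{Hor}.

The first is Thm.\ 3.1.15 there, together with its proof. Let $f$ be holomorphic in $\cW$ with $|f|\le C|y|^{-n}$. Then $f$ has a distributional boundary value $v$, which determines $f$. For a test function $G$, put
$$f[G](z):=\int f(x+z)\cdot G(x)\,dx,$$
where ${\rm Re}\,z+{\rm supp}\,G\subset X_1$, ${\rm Im}\,z\in\Lambda$ and $|{\rm Im}\,z|<\gamma/2$. This function is bounded by ${\rm const}\cdot C\,\|G\|_{C^{n+1}}$. The derivatives of $f[G]$ are of the same form, with $G$ differentiated, and are thus bounded as well. At real $z$, the limit of $f[G]$ is $v(G(\,\cdot-z))$.

The second is Thm.\ 8.4.15. Suppose that $\WFA(v)$ lies, over some open set, in the dual of an open convex cone. Then, over any relatively compact subset and for any strictly smaller cone, $v$ is such a boundary value, for some $\gamma$, $C$ and $n$.

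We call $\cW$ {\it admissible} if there are $C,n$ such that every $v_\Psi$ is the boundary value of a function $f_\Psi$, holomorphic in $\cW$, with $|f_\Psi|\le C\|\Psi\|\,|y|^{-n}$.

\begin{Lemma}\label{wedge}
In any analytic chart and trivialization, every point lies in the edge of an admissible wedge.
\end{Lemma}

\begin{proof}
Since $\Sigma$ is closed, near the given point $x$ it lies in the dual of a fixed open convex cone containing $Y(x)$. So there are $X_1$ and $\Lambda$ for which each $v_\Psi$ is a boundary value, with $\gamma,C,n$ depending on $\Psi$.

Let $S_j$ be the set of those $\Psi$ for which one can take $\gamma=1/j$ and $C=n=j$. These sets are convex and symmetric, and they cover $\cH$. They are closed by Montel's theorem, since the bounds on the derivatives of $f[G]$ make the passage to the boundary uniform in $f$. By Baire's theorem, one of them contains a ball around $0$.
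\end{proof}

\subsection{Propagation of Smallness}

Fix a compact set $X_0\subset X$ with non-empty interior. Let $\|\cdot\|_\ell$ be a $C^\ell$-norm on the sections supported in $X_0$, chosen so that $\|u(G)\|\le\|G\|_\ell$. Define
$$p(\Psi):=\sup\{\,|v_\Psi(G)|:\ {\rm supp}\,G\subset X_0,\ \|G\|_\ell\le1\,\}\le\|\Psi\| .$$
An admissible wedge is called {\it controlled} if, on some open ball in $\cW$,
\begin{equation}\label{holder}
|f_\Psi|\le C\,p(\Psi)^a\qquad\text{for all }\|\Psi\|\le1,
\end{equation}
with constants $C>0$ and $0<a<1$. By Hadamard's three circles theorem, applied along a finite chain of balls, \eqref{holder} then holds on every compact subset of $\cW$, with other constants.

\begin{Prop}\label{small}
{\rm(1)} Every admissible wedge is controlled.

{\rm(2)} For each $F\in\Coin(\fX)$ and $k\in\bN$ there is $C_k$ such that
\begin{equation}\label{obs}
|\la\Psi,u(F)\ra|\le C_k\big(\lambda^k\|\Psi\|+{\rm e}^{1/\lambda^2}p(\Psi)\big),\qquad\Psi\in\cH,\quad0<\lambda\le1 .
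\end{equation}
\end{Prop}

\begin{proof}
Let $\|\Psi\|=1$, and write $f=f_\Psi$ and $p=p(\Psi)\le1$. No constant below depends on $\Psi$.
\\[6pt]
{\it 1.)} We first show that an admissible wedge with edge in $X_0$ is controlled. Let the edge be centred at $0$, and let $G$ range over a bounded set of test functions supported close to $0$. For small real $x$ and small $y\in\Lambda$, consider $\zeta\mapsto f[G](x+\zeta y)$ on the half-disc $|\zeta|\le2$, ${\rm Im}\,\zeta\ge0$. This function is bounded by $C$, and by $Cp$ on the diameter. The two-constants theorem at $\zeta=i$ gives
$$|f[G](x+iy)|\le Cp^a .$$
Now let $\rho(x,y)$ be a smooth radial function of integral $1$ with small support. By the mean value property, each component of $f$ satisfies
$$f(z)=\int f[\rho(\,\cdot\,,y)](z+iy)\,dy .$$
So \eqref{holder} holds on a small ball in $\cW$ close to $0$.
\\[6pt]
{\it 2.)} Let $\cW$ and $\cW'$ be admissible wedges, possibly in different charts, whose edges have a point $x$ in common. The change of coordinates $\vartheta$ extends holomorphically near $x$, and
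$${\rm Im}\,\vartheta(x'+iy)=D\vartheta(x')y+O(|y|^2).$$
Both cones contain $Y(x)$. Hence $\vartheta$ maps a small and narrow wedge $\cW''\subset\cW$ at $x$ into $\cW'$, with $|{\rm Im}\,\vartheta|\ge c|y|$.

Boundary values commute with analytic changes of coordinates and trivializations. Indeed, this is evident for functions continuous up to the edge. The general case follows because repeated integration in a direction of the cone exhibits $f$ locally as a derivative of such a function. Thus, by uniqueness, the extension of $v_\Psi$ to $\cW'$, transformed by $\vartheta$ and by the holomorphic transition matrix, coincides with $f$ on $\cW''$.

Consequently $\cW$ is controlled if and only if $\cW'$ is. The set of points lying in the edge of a controlled wedge is therefore open and, by Lemma \ref{wedge}, closed. It is non-empty by step {\it 1.)}, so it is all of $X$. This proves (1).
\\[6pt]
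{\it 3.)} For (2) we may assume, by a partition of unity, that $F$ is supported in the edge of an admissible wedge. Fix a small $y\in\Lambda$ and put
$$g(\zeta):=f[F](\zeta y),\qquad|\zeta|\le1,\quad{\rm Im}\,\zeta\ge0 .$$
Then $g(0)=\la\Psi,u(F)\ra$, and every derivative of $g$ is bounded. By (1), $|g|\le Cp^a$ on the disc $|\zeta-i/2|\le1/4$.

Consider the half-disc with this disc removed. By Hopf's lemma, the harmonic measure of the inner circle is at least $c\,{\rm Im}\,\zeta$ for $|\zeta|\le1/8$. So the two-constants theorem gives, with a new $c>0$,
$$|g(\zeta)|\le Cp^{c\lambda}\qquad\text{for }|\zeta-i\lambda|\le\lambda/2,\quad\lambda\le1/16 .$$
Cauchy's estimates yield $\lambda^j|g^{(j)}(i\lambda)|/j!\le2^jCp^{c\lambda}$. Taylor's formula of order $k$ at $i\lambda$ then shows that
$$|g(0)|\le C_k(p^{c\lambda}+\lambda^k).$$
If $p\le{\rm e}^{-1/\lambda^2}$, then $p^{c\lambda}\le{\rm e}^{-c/\lambda}=O(\lambda^k)$, and \eqref{obs} follows. If $p>{\rm e}^{-1/\lambda^2}$ or $\lambda>1/16$, then \eqref{obs} follows from $|g(0)|\le\|u(F)\|$.
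\end{proof}

Estimates of this kind are dual to approximation statements.

\begin{Lemma}\label{dual}
Let $\xi\in\cH$ and $\rho,R>0$. Suppose that $|\la\Psi,\xi\ra|\le\rho\|\Psi\|+R\,p(\Psi)$ for all $\Psi$. Then there is a section $G$, supported in $X_0$, with $\|G\|_\ell\le R$ and $\|\xi-u(G)\|\le2\rho$.
\end{Lemma}

\begin{proof}
The vectors $u(G)+\chi$ with $\|G\|_\ell\le R$ and $\|\chi\|\le\rho$ form an absolutely convex set. Its support function is $R\,p(\Psi)+\rho\|\Psi\|$. By the Hahn-Banach theorem, $\xi$ lies in its closure.
\end{proof}

\subsection{Spacetimes with an Absorbing Region}

Let $(M,g)$ be a connected, time-oriented spacetime of signature $(+,-,\dots,-)$. Let $\{\tau_t\}_{t\in\bR}$ be a group of isometries with generating vector field $\partial^\tau$. Two sets are called causally separated if no causal curve joins them.

\begin{Dfn}
A non-empty, relatively compact open set $\cO\subset M$ is an {\it absorbing region} if, for every compact $Q\subset M$, the set $\tau_tQ$ is causally separated from $\cO$ for all sufficiently large positive $t$.
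\end{Dfn}

\begin{Lemma}\label{geom}
Suppose that there are smooth functions $\ts$ and $r$ on $M$, and a number $r_+$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] $\ts\circ\tau_t=\ts+t$, and $\ts$ does not decrease along future-directed causal curves.
\item[{\rm(ii)}] $r\circ\tau_t=r$, and $dr(w)<0$ for all future-directed causal vectors $w$ over the set $\{r<r_+\}$.
\item[{\rm(iii)}] The set $\{\ts=0,\ r_1\le r\le r_2\}$ is compact whenever $r_1\le r_2<r_+$ are values of $r$.
\end{itemize}
Then every non-empty open set with compact closure in $\{r<r_+\}$ is absorbing.
\end{Lemma}

\begin{proof}
Let $\cO$ be such a set, and let $Q$ be compact. By (i), no future-directed causal curve runs from $\tau_tQ$ to $\cO$ if $t$ is large.

Put $r_1=\min_Qr$ and $r_2=\max_{\overline\cO}r$. By (ii), a future-directed causal curve from $\cO$ to $\tau_tQ$ stays in $\{r_1\le r\le r_2\}$. By (ii), (iii) and invariance, there is $c$ such that $d\ts(w)\le-c\,dr(w)$ for all future-directed causal $w$ over this set. So $\ts$ increases by at most $c(r_2-r_1)$ along the curve. This is impossible for large $t$.
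\end{proof}

The Lemma applies to the Schwarzschild spacetime and to all subextremal Kerr-Newman spacetimes. One uses ingoing coordinates $(v,r,\theta,\phi)$ on $M=\{r>r_-\}$, where $r_-$ and $r_+$ are the radii of the inner and outer horizon, with $r_-=0$ for Schwarzschild. The function $\ts=v-r$ has timelike gradient, and one may take $\partial^\tau=\partial_v+c\,\partial_\phi$ for any $c$. This manifold consists of the exterior, the future horizon and the interior. Apart from (i), the hypotheses concern only the interior. The region beyond a cosmological horizon is covered in the same way, with $-r$ in place of $r$.

\section{Quantum Fields}

\subsection{States on the Borchers Algebra}

We use the framework of \cite[Chap.\ 4]{SV}. Let $\fV$ be a complex vector bundle over $M$ with a conjugation $\Gamma$. Let $\{T_t\}_{t\in\bR}$ be a group of morphisms of $\fV$ which covers $\{\tau_t\}$ and commutes with $\Gamma$. All these data, and $(M,g)$, are assumed to be real analytic.

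The Borchers algebra is $\cB=\bC\oplus\bigoplus_{n\ge1}\Coin(\boxtimes^n\fV)$. Its product is the tensor product, and its involution is given by $\Gamma$ and reversal of the arguments. For open $\cO\subset M$, the subalgebra $\cB(\cO)$ consists of the elements whose $n$-th component is supported in $\cO^n$ for each $n$. The $T_t$ induce automorphisms $\alpha_t$, which make $\cB$ a topological $*$-dynamical system. The derivation $\delta$ is defined on all of $\cB$ and preserves each $\cB(\cO)$.

A state $\omega$ on $\cB$ has $n$-point distributions $\omega_n$. Its GNS representation yields a field $\Phi(f)$, $f\in\Coin(\fV)$, and $\cH$-valued distributions $u_n$ on $M^n$ with
$$u_n(f_1\otimes\cdots\otimes f_n)=\Phi(f_1)\cdots\Phi(f_n)\Omega .$$
No field equation is imposed. The components of $\Phi$ may include composite fields such as currents or the stress tensor.

We call $\omega$ {\it local} if one of the following holds. In the bosonic case, fields with causally separated supports commute, and $\cB$ is graded trivially. In the fermionic case they anticommute, $\omega_n=0$ for odd $n$, and $\cB$ is graded by the parity of $n$.

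\begin{Dfn}\label{amsc}
The state $\omega$ fulfills the {\it analytic $\mu$SC} if, for each $n$ and each
$$(q_1,\xi_1;\dots;q_n,\xi_n)\in\WFA(\omega_n),$$
the last non-vanishing covector $\xi_j$ is causal and future-directed.
\end{Dfn}

The sign convention is that of \cite{SV}. This requirement is a consequence of the condition introduced in \cite{SVW}, and it is close to the notion of an analytic state in \cite{SW}. It says nothing about the curves along which singularities propagate.

\subsection{The Cost of the Reeh-Schlieder Property}

It was shown in \cite{SVW} that the analytic $\mu$SC makes $\cB(\cO)\Omega$ dense for every non-empty open $\cO$. We need to know how large the approximating operators are.

\begin{Prop}\label{RS}
Let $\omega$ fulfill the analytic $\mu$SC, and let $\cO\subset M$ be open and non-empty.
\begin{itemize}
\item[{\rm(1)}] For $A\in\cB$ and $N\in\bN$ there is a constant $c_N$ with the following property. For each $0<\eta\le1$ there is $C\in\cB(\cO)$, with components only in those degrees in which $A$ has components, such that
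$$\|(A-C)\Omega\|\le\eta,\qquad\|C\Omega\|+\|C^*\Omega\|\le\exp\big(c_N\,\eta^{-1/N}\big).$$
\item[{\rm(2)}] Suppose that $\omega$ is invariant, and that $\partial^\tau$ is timelike and future-directed on the support of $f\in\Coin(\fV)$. Then, for all sufficiently small $\sigma>0$, the vector $\Phi(f)\Omega$ is in the domain of ${\rm e}^{-\sigma K}$, and there are $b,c>0$ with the following property. For each $0<\eta\le1$ there is $C\in\cB(\cO)$ of degree one such that
$$\|{\rm e}^{-\sigma K}\Phi(f)\Omega-C\Omega\|\le\eta,\qquad\|C\Omega\|+\|C^*\Omega\|\le c\,\eta^{-b}.$$
\end{itemize}
\end{Prop}

\begin{proof}
{\it 1.)} We verify (Y) for $u_n$ on the connected manifold $M^n$. The analytic wavefront set of the $\cH$-valued distribution $u_n$ is closed and conic, and it contains that of every $\la\Psi,u_n\ra$. By \cite[Prop.\ 2.6]{SVW}, if $(q_1,\xi_1;\dots;q_n,\xi_n)$ belongs to it, then
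$$(q_n,-\xi_n;\dots;q_1,-\xi_1;q_1,\xi_1;\dots;q_n,\xi_n)\in\WFA(\omega_{2n}).$$
So the last non-vanishing $\xi_j$ is causal and future-directed. Let $\Sigma$ be the union of $\WFA(u_n)$ with the set of all covectors $(0,\dots,0,\xi)$ in which $\xi\neq0$ is causal and future-directed.

The property just found is preserved under convex combinations, and it excludes $0$. Hence the unit covectors in a fibre of $\Sigma$ have a compact convex hull which does not contain $0$. So they are strictly positive on some tangent vector. As $\Sigma$ is closed, this persists over nearby points. A partition of unity yields the vector field $Y$, which has no zeros because all fibres of $\Sigma$ are non-empty.
\\[6pt]
{\it 2.)} Take $X_0=Q^n$, where $Q\subset\cO$ is compact and has interior points. Choose $\|\cdot\|_\ell$ so that $\|u_n(G)\|+\|u_n(G^*)\|\le\|G\|_\ell$. Let $F\in\Coin(\boxtimes^n\fV)$. By \eqref{obs} and Lemma \ref{dual}, for every $k$ and $\lambda$ there is $G$, supported in $X_0$, with
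$$\|u_n(F)-u_n(G)\|\le2C_k\lambda^k,\qquad\|G\|_\ell\le C_k{\rm e}^{1/\lambda^2}.$$
Take $k=2N$, and let $\lambda$ be a small multiple of $\eta^{1/k}$. Summing over the finitely many components of $A$ proves (1).
\\[6pt]
{\it 3.)} For (2) we take $n=1$, and we choose $Y=\partial^\tau$ near the support of $f$. By a partition of unity we may assume that $f$ is supported in the edge of an admissible wedge, in a chart and trivialization in which $T_t$ acts as translation by $te_0$. Denote the holomorphic extension of $\la\Psi,u_1\ra$ by $w_\Psi$. For small real $t$,
$$w_\Psi[f](te_0)=\la\Psi,U_t\Phi(f)\Omega\ra .$$
If $\Psi$ has bounded spectral support, the right hand side is entire in $t$. Therefore, for small $\sigma>0$,
$$w_\Psi[f](i\sigma e_0)=\la{\rm e}^{-\sigma K}\Psi,\Phi(f)\Omega\ra .$$
By Prop.\ \ref{small}(1), the left hand side is bounded by $C\,p(\Psi)^a\|\Psi\|^{1-a}\le C\|\Psi\|$. So $\xi={\rm e}^{-\sigma K}\Phi(f)\Omega$ exists. By continuity, the same bound holds for $\la\Psi,\xi\ra$ with arbitrary $\Psi$. Hence, with $b=(1-a)/a$,
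$$|\la\Psi,\xi\ra|\le C\big(\lambda\|\Psi\|+\lambda^{-b}p(\Psi)\big),\qquad\lambda>0 .$$
Lemma \ref{dual} completes the proof.
\end{proof}

\section{Microlocal Spectrum Condition and Return to Equilibrium}

We collect the assumptions. The spacetime $(M,g)$ is connected and real analytic, and the isometry group $\{\tau_t\}$ has an absorbing region $\cO$; for instance, $M$ may be one of the black hole spacetimes of Sec.\ 3.3. The bundle $\fV$ and the dynamical system $(\cB,\{\alpha_t\})$ are as in Sec.\ 4.1. We write $|J|$ for the Lebesgue measure of $J\subset\bR$, and $P_0$ for the projection onto $\ker K$.

\begin{Thm}\label{thm}
Let $\omega$ be an invariant, local state on $\cB$ which fulfills the analytic $\mu$SC. Let $A,B\in\cB$ have equal parity, and let $r_{A,B}$ be their response function.
\begin{itemize}
\item[{\rm(a)}] $r_{A,B}$ is the Fourier transform of an integrable function. In particular, $r_{A,B}(t)\to0$ as $|t|\to\infty$. Unless all response functions vanish, the spectrum of $|K|$ is $[0,\infty)$.
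\item[{\rm(b)}] For each $N\in\bN$ there is $C_N$ such that, for all measurable $J$ with $2\le|J|<\infty$,
\begin{equation}\label{rate}
\frac1{|J|}\int_J|r_{A,B}(t)|\,dt\le\frac{C_N}{(\log|J|)^N}\,.
\end{equation}
\item[{\rm(c)}] Suppose that $A$ and $B$ have degree one, and that $\partial^\tau$ is timelike and future-directed on their supports. Put $\gamma(t)={\rm e}^{-t^2}$. Then $\gamma*r_{A,B}$ obeys \eqref{rate} with right hand side $C|J|^{-a}$, for some $a>0$. In particular, it belongs to $L^q(\bR)$ for some $q<\infty$.
\item[{\rm(d)}] Suppose in addition that $\omega$ is strictly passive on $\cB(W)$, for some non-empty invariant open set $W$. Then $K$ has purely absolutely continuous spectrum on $(\ker K)^\perp$. For even $B$, and for the dense set of vectors $\Psi=C\Omega$ with $C\in\cB(\cO)$,
\begin{equation}\label{return}
\lim_{t\to+\infty}\la\Psi,\alpha_t(B)\Psi\ra=\la C^*C\Omega,P_0B\Omega\ra .
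\end{equation}
This equals $\|\Psi\|^2\omega(B)$ if $\Omega$ spans $\ker K$. Moreover, for $B\in\cB(W)$ and all $\Psi\in\cH$,
\begin{equation}\label{rate2}
\frac1{|J|}\int_J\Big|\frac d{dt}\la\Psi,\alpha_t(B)\Omega\ra\Big|\,dt\le\frac{C_N\|\Psi\|}{(\log|J|)^N}\,.
\end{equation}
\end{itemize}
\end{Thm}

\begin{proof}
{\it 1.)} The subalgebra $\cC=\cB(\cO)$ is absorbing. Indeed, $\cC\Omega$ is dense by Prop.\ \ref{RS}(1). Each $B\in\cB$ belongs to $\cB(\cO_1)$ for some relatively compact $\cO_1$. For large $t$, the set $\tau_t\overline{\cO_1}$ is causally separated from $\cO$, so $\alpha_t(B)$ commutes with $\cC$ in the graded sense. For $B\in\cC$ we can always take $\cO_1=\cO$. Statement (a) now follows from Prop.\ \ref{abstract}(2) and (3) and the Riemann-Lebesgue lemma.
\\[6pt]
{\it 2.)} We normalize $A$ and $B$. By Prop.\ \ref{RS}(1), the cost function in \eqref{main} satisfies $m(\eta)\le\exp(c_N\eta^{-1/N})$ for every $N$. For small $s$, choose
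$$\eta=\big(4c_N/\log(1/s)\big)^N .$$
Then $m(\eta)^2\le s^{-1/2}$, and the right hand side of \eqref{main} is $O((\log(1/s))^{-N/2})$. Since $N$ is arbitrary, we obtain
\begin{equation}\label{ks}
\sup_{h\in\cK_s}\Big|\int h\,r_{A,B}\,dt\Big|\le C_N\big(\log(1/s)\big)^{-N},\qquad0<s\le\tfrac12 .
\end{equation}
Now take $s=1/|J|$, and let $h$ be $s\,1_J$ times the conjugate phase of $r_{A,B}$. This gives (b).
\\[6pt]
{\it 3.)} For $X\in\cB$ and $k\in L^1(\bR)$, introduce the smeared pair
$$\p X_k:=\Big(\int k(t)\,U_tX\Omega\,dt,\ \int\overline{k(t)}\,U_tX^*\Omega\,dt\Big).$$
One has
\begin{equation}\label{conv}
r_{\p X_k,\p Y_l}(t)=\iint\overline{k(t_1)}\,l(t_2)\,r_{X,Y}(t+t_2-t_1)\,dt_1dt_2 ,
\end{equation}
and similarly if only one pair is smeared. In particular, $\gamma*r_{A,B}=r_{\p A_\gamma,\p B}$.

Let $A,B$ be as in (c), scaled so that $|\p A_\gamma|,|\p B|\le1$. By Prop.\ \ref{RS}(2) there are $\sigma,b>0$ such that, for each $\eta$, we can find $C,D\in\cC$ of degree one with
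$$\|{\rm e}^{-\sigma K}A\Omega-C\Omega\|\le\eta,\qquad\|{\rm e}^{-\sigma K}A^*\Omega-D^*\Omega\|\le\eta,\qquad|\p C|,|\p D|\le c\,\eta^{-b}.$$
Put $k(t):=\gamma(t+i\sigma)$, so that $\hat k(E)={\rm e}^{\sigma E}\hat\gamma(E)$. We apply Lemma \ref{filter} to
$$\p a=\p A_\gamma,\qquad\p b=\p B,\qquad\p c=\p C_k,\qquad\p d=\p D_{\bar k}.$$
The errors $\|a-c\|$ and $\|a'-d'\|$ are at most $\|k\|_1\eta$. The response functions among $C$ and $D$ are $O(\eta^{-2b})$ and are supported in a fixed interval. Those of $C,D$ with $A,B$ are $O(\eta^{-b})$ and vanish to the right of a fixed time. The kernels $k$ and $\gamma$ have finite first moments. So by \eqref{conv} we may take $L=O(\eta^{-2b})$.

With $\eta=s^{1/(2b+1)}$ it follows that, for small $s$ and for $h\in\cK_s$ supported in $[0,\infty)$,
$$\Big|\int h\,(\gamma*r_{A,B})\,dt\Big|\le Cs^a,\qquad a=\frac1{4b+2}\,.$$
Negative times are treated by interchanging $A$ and $B$, which may decrease $a$. Choosing $h$ as in step {\it 2.)} gives the power law.

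If $|\gamma*r_{A,B}|>\lambda$ on $J$, we conclude that $|J|\le\max(2,(C/\lambda)^{1/a})$. As $\gamma*r_{A,B}$ is bounded, it lies in $L^q$ for all $q>1/a$. This proves (c).
\\[6pt]
{\it 4.)} Under the hypothesis of (d), $\cB(W)\Omega$ is dense by Prop.\ \ref{RS}(1). So Prop.\ \ref{passive} applies with $\cE=\cB(W)$. It gives the spectral assertion, and hence $U_t\to P_0$ weakly. For even $B$ and $t\ge T_B$,
$$\la C\Omega,\alpha_t(B)C\Omega\ra=\la C^*C\Omega,U_tB\Omega\ra ,$$
which proves \eqref{return}. Finally, for $h\in\cK_s$,
$$\Big|\int h(t)\,\frac d{dt}\la\Psi,U_tB\Omega\ra\,dt\Big|\le\|\Psi\|\,\|\hat h(K)KB\Omega\| .$$
Since $h^**h\in\cK_s$, the estimates \eqref{fd} and \eqref{ks} bound the last norm by $C_N(\log(1/s))^{-N/2}$ for every $N$. This yields \eqref{rate2}.
\end{proof}

The decay of commutators carries over to excited states. If $C,D\in\cB(\cO)$, if $B$ is even and $t\ge T_B$, then
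$$\la D\Omega,[A,\alpha_t(B)]C\Omega\ra=\omega([D^*AC,\alpha_t(B)]).$$
So the dynamics is weakly asymptotically abelian on the dense domain $\cB(\cO)\Omega$ as $t\to+\infty$, with the rate \eqref{rate}.

Analyticity was used only through Prop.\ \ref{RS}. Hence (a), and (d) without \eqref{rate2}, hold on smooth spacetimes whenever $\cB(\cO)\Omega$ and $\cB(W)\Omega$ are dense. For bounded observables we obtain the following statement, which requires no passivity. It is thus suited to stationary states out of equilibrium, such as the Unruh state.

\begin{Thm}\label{net}
Let $(M,g)$ be a smooth spacetime whose isometry group $\{\tau_t\}$ has an absorbing region $\cO$. Let $\cO_1\mapsto\mathfrak A(\cO_1)$ be a local net of von Neumann algebras on $\cH$, indexed by the relatively compact open sets. Suppose that the net is covariant under a strongly continuous unitary group $U_t={\rm e}^{itK}$, that $\Omega$ is an invariant unit vector which is cyclic for $\mathfrak A(\cO)$, and that the local algebras generate a factor.

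Then $K$ has purely absolutely continuous spectrum on $\Omega^\perp$. For every normal state $\omega'$ and every local observable $B$,
$$\lim_{t\to+\infty}\omega'(U_tBU_t^*)=\la\Omega,B\Omega\ra .$$
In particular, $\Omega$ defines the only stationary normal state of the net.
\end{Thm}

\begin{proof}
As in step {\it 1.)} above, $\mathfrak A(\cO)$ is an absorbing subalgebra of the union of the local algebras. Apply Prop.\ \ref{factor}, and recall that weak and $\sigma$-weak convergence agree on bounded sets.
\end{proof}

We end with some remarks on the hypotheses and on the rate.

The $C^\infty$-version of the $\mu$SC would not suffice for Thm.\ \ref{thm}. Consider a free field confined by Dirichlet conditions to a static cavity outside the black hole. Multiply it by an invariant cutoff function supported in the interior of the cavity, and extend it by zero. The resulting field is local and has KMS-states with the asymmetric smooth wavefront sets of \cite{SV}, but its commutator is almost periodic in time. The analytic condition excludes such complete decoupling from the horizon, and Prop.\ \ref{RS} measures how weak the coupling can be.

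Some assumption like passivity or primarity is needed in order to pass from commutators to correlations. Adding a classical monochromatic wave with a random phase to a linear field leaves the commutator of the field unchanged, while it produces non-zero eigenvalues of $K$.

For linear waves with stable trapping, the uniform decay rate is known to be no better than logarithmic \cite{HS}. One should therefore not expect a power law in (b) in the present generality, although we have not proved that \eqref{rate} is optimal. Our estimates bound the total time during which the response exceeds a given level. They do not say when the last such time occurs, and no rate is claimed for the convergence in \eqref{return} itself.

\appendix
\section{Spectral Measures of Ground- and KMS-States}

We prove \eqref{coercive}. Let $B\in\cE$ be even. For an invariant state on $\cE$, define positive measures $\mu$ and $\tilde\mu$ by
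$$\omega(B^*\alpha_t(B))=\int{\rm e}^{itE}d\mu(E),\qquad\omega(\alpha_t(B)B^*)=\int{\rm e}^{itE}d\tilde\mu(E).$$
Then $\mu_B=\mu$ and $\nu_{B,B}=\mu-\tilde\mu$. Both measures depend linearly on the state. It is therefore enough to treat ground states and KMS-states separately, and to take the smallest of the finitely many constants obtained.

For a ground state, $\mu$ is supported in $[0,\infty)$ and $\tilde\mu$ in $(-\infty,0]$. Hence $E\,d\nu_{B,B}\ge|E|\,d\mu$, and \eqref{coercive} holds with $c=1$.

For a KMS-state at inverse temperature $\beta>0$, the KMS-condition (see \cite[App.\ A]{SV}) says that $d\tilde\mu={\rm e}^{-\beta E}d\mu$. Thus
$$E\,d\nu_{B,B}=E(1-{\rm e}^{-\beta E})\,d\mu .$$
For $E\ge0$ one has $1-{\rm e}^{-\beta E}\ge\beta E/(1+\beta E)$, and for $E<0$ one has $E(1-{\rm e}^{-\beta E})\ge\beta E^2$. So \eqref{coercive} holds with $c=\min(1,\beta)$.

\end{document}
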